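# A short proof of the classification of 2-knots of shadow-complexity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naoe classified the 2-knots of shadow-complexity one whose group is not infinite cyclic. We give a short proof that uses only classical tools, and we remove the hypothesis on the group. The main point is that every separating circle in a region of a shadow of $S^4$ lies on a separating $S^3$ or $S^1\times S^2$, because lens spaces do not embed in $S^4$.

## 1. Introduction

A *simple polyhedron* is a compact connected polyhedron in which the link of each point is a circle, a theta graph, the complete graph on four vertices, or (at *boundary* points) an arc or a tripod. Points of the third kind are *true vertices*. The non-manifold points form the *singular set*, and the components of its complement are the *regions*. The polyhedron is *closed* if it has no boundary.

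A *shadow* [8] of a closed oriented 4-manifold $\Sigma$ is a locally flat simple polyhedron $X\subset\Sigma$ such that
$$\Sigma=N\cup_\partial M,$$
where $N$ is a regular neighbourhood of $X$ and $M$ is a 1-handlebody. The *shadow-complexity* $\mathrm{sc}(K)$ of a 2-knot $K\subset S^4$ is the least number of true vertices in a shadow of $S^4$ containing $K$. We write $G(K)$ for the knot group, and consider knots up to diffeomorphism of pairs.

**The knots $K_n$.** Let $U$ be an unknotted 2-sphere in a small ball in $S^1\times S^3$. The group of its complement is free on the class $x$ of $S^1\times\{pt\}$ and a meridian $\mu$. For $n\in\mathbb Z$, do surgery on a circle representing
$$r_n=x^2\mu^{|n|}x^{-1}\mu^{-n}.$$
If we forget $U$, this circle is isotopic to $S^1\times\{pt\}$, so the surgery gives $S^4$. Let $K_n\subset S^4$ be the image of $U$.

The two framings give the same pair. Indeed, the circle crosses a sphere $\{pt\}\times S^3$ missing $U$ an odd number of times, so twisting along this sphere by an essential loop in $SO(4)$ exchanges the framings.

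The knot $K_0$ is trivial, and $G(K_n)=\langle x,\mu\mid r_n\rangle$. The Fox derivative $\partial r_n/\partial x$ gives the Alexander polynomial
$$2-t^n\quad(n\ge0),\qquad 1-t^n+t^{2n}\quad(n<0).$$
So the groups $G(K_n)$ are pairwise non-isomorphic, and only $G(K_0)$ is cyclic.

**Theorem.** *Let $K\subset S^4$ be a 2-knot.*

1. *$\mathrm{sc}(K)=0$ if and only if $K$ is unknotted.*
2. *$\mathrm{sc}(K)=1$ if and only if $K\cong K_n$ for some $n\neq0$.*

**Previous work.** Naoe [7] proved (1), and proved (2) under the hypothesis $G(K)\not\cong\mathbb Z$. To my knowledge, his is the only earlier proof. It uses:

- Martelli's classification of 4-manifolds of shadow-complexity zero [4];
- the analysis of exceptional Dehn fillings of certain hyperbolic manifolds by Koda, Martelli and Naoe [2];
- Properties P and R;
- fourteen group computations, an induction with eight moves on decorated graphs, and the calculus of banded unlink diagrams.

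**What is new.** The proof below uses none of these. Besides basic algebraic and differential topology, it needs only the loop theorem, prime decomposition of 3-manifolds, and the Laudenbach–Poénaru theorem. Sections 2–6 prove Naoe's statement. Section 7 removes the hypothesis $G(K)\not\cong\mathbb Z$; in [7] that case was left to the smooth unknotting conjecture.

Two observations account for the simplification. First, Martelli [4] showed that a "horizontal" or "vertical" compressing disc splits a shadow, but in general such discs are hard to find. We observe that when $H_2(\Sigma)=0$, Hantzsche's argument [1] rules out every other kind. Second, the parts that we split off are homotopy spheres, and we never need to identify them.

**Comparison of notation.** Naoe specifies $K_n$ by a banded unlink diagram [7, Figure 1]. He reads that diagram off from an explicit one-vertex shadow, and its group is $\langle x,\mu\mid r_n\rangle$. So by the Theorem it depicts the knot called $K_n$ here. The proof of the Theorem uses no result of [7].

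## 2. Conventions

We pass freely between the PL and smooth categories, and use integral homology. We need three standard facts.

**(F1)** In a 4-manifold, homotopic embedded circles are isotopic, and deleting a circle does not change $\pi_1$.

**(F2)** Every diffeomorphism of the boundary of a 4-dimensional 1-handlebody $M$ extends over $M$ [3]. So $N$ determines $\Sigma$. Moreover, every 2-sphere $S\subset\partial M$ bounds a 3-ball that cuts $M$ into one or two 1-handlebodies.

For the last claim, surger $\partial M$ along $S$. By prime decomposition, each component of the result is a connected sum of $S^3$ and copies of $S^1\times S^2$. Fill the components with 1-handlebodies, and attach a 1-handle with belt sphere $S$. By [3] this recovers $M$.

**(F3)** If $X$ is a shadow of $\Sigma$, then $\pi_1(X)\cong\pi_1(\Sigma)$ and $\pi_1(M)\to\pi_1(\Sigma)$ is onto, by general position.

**Discarding summands.** We work with 2-spheres $K$ in homotopy 4-spheres $\Sigma$, and we discard connected summands of $\Sigma$ that are disjoint from $K$. This is harmless. If we eventually find $(S^4,K)\cong(S^4,J)\,\#\,\Sigma'$, then forgetting the knots shows $\Sigma'\cong S^4$, and so $K\cong J$.

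**Circle sums.** A *circle sum* of two 4-manifolds is formed by deleting the interior of a tubular neighbourhood $S^1\times B^3$ of a circle in each, and identifying the boundaries. Any framings are allowed. By (F1):

**(S1)** A circle sum with $S^1\times S^3$, along a generator of its group, changes nothing. Indeed, the exterior of that circle is $S^1\times B^3$, and (F2) applies.

**(S2)** A circle sum with a homotopy sphere $\Sigma'$ is a surgery followed by a connected sum with $\Sigma'$. Indeed, the exterior of a circle in $\Sigma'$ is $(D^2\times S^2)\,\#\,\Sigma'$.

Let $P=(S^1\times S^3)\,\#\,(S^1\times S^3)$, with standard generators $x,y$ of $\pi_1(P)$, and put
$$w_\pm=x^2yx^{-1}y^{\mp1}.$$

**Lemma 1.** *Form the circle sum of $P$ and $(S^4,U)$ along circles representing $y$ and $\mu^m$, where $U$ is the unknot. Then do surgery on a circle of $P$ representing $w_\pm$. The result is $(S^4,K_{\pm|m|})$.*

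*Proof.* A rotation of $(S^4,U)$ inverts $\mu$, so assume $m\ge0$. By (S1), the circle sum is $(S^4,U)\,\#\,(S^1\times S^3)$, with $y$ identified with $\mu^m$. Thus $w_\pm$ becomes $r_{\pm m}$. ∎

## 3. The splitting lemma

**Lemma 2.** *Let $X$ be a shadow of a closed 4-manifold $\Sigma$ with $H_2(\Sigma)=0$. Let $\gamma$ be a circle in the interior of a region, separating $X$ into $X_1$ and $X_2$. Then $\Sigma$ splits, along a 3-manifold meeting $X$ only in $\gamma$, in one of two ways.*

*(a) It is a connected sum of manifolds $\Sigma_1,\Sigma_2$, where $\Sigma_i$ has a shadow $X_i\cup_\gamma D^2$.*

*(b) It is a circle sum along $\gamma$ of manifolds $\Sigma_1,\Sigma_2$, where $\Sigma_i$ has shadow $X_i$.*

*In both cases $H_2(\Sigma_i)=0$ and $H_1(\Sigma_i)$ is torsion-free. In case (b), $\gamma$ has infinite order in $H_1(X_1)$ or in $H_1(X_2)$.*

*Proof.* The normal discs to the region along $\gamma$ form a solid torus $V$. It cuts $N$ into thickenings $N_1,N_2$ of $X_1,X_2$.

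Since $\pi_1(\partial M)$ is free, the loop theorem gives a compressing disc for the torus $T=\partial V$ in $\partial M$. Compressing $T$ gives a separating sphere, which by (F2) bounds a ball splitting $M$ as $M'\natural M''$. Say that $T$ lies in $\partial M''$. There it bounds a solid torus $W$, made of this ball and the part of $\partial M$ between $T$ and the sphere.

Push the interior of $W$ into $M''$. It now cuts $M$ into two 1-handlebodies, diffeomorphic to $M'\natural(W\times I)$ and $M''$. Call them $M_1,M_2$, numbered so that $M_i$ is adjacent to $N_i$. Then
$$L=V\cup_T W$$
separates $\Sigma$ into the two parts $Z_i=N_i\cup M_i$. The group $H_1(L)$ is generated by $\gamma$.

We now apply Hantzsche's argument. Write $\tau$ for the torsion subgroup. By duality, $\tau H_1(\Sigma)\cong\tau H_2(\Sigma)=0$. So the Mayer–Vietoris sequence
$$0\to H_1(L)\to H_1(Z_1)\oplus H_1(Z_2)\to H_1(\Sigma)\tag{$*$}$$
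gives $\tau H_1(L)\cong\tau H_1(Z_1)\oplus\tau H_1(Z_2)$. On the other hand,
$$\tau H_1(Z_1)\cong\tau H^2(Z_1)\cong\tau H_2(\Sigma,Z_2)\cong\tau H_1(Z_2),$$
by universal coefficients, duality, and the exact sequence of $(\Sigma,Z_2)$. A cyclic group of the form $A\oplus A$ is trivial. So $H_1(L)$ is $0$ or $\mathbb Z$.

If $H_1(L)=0$, the meridians of $V$ and $W$ meet once, and $L$ bounds $C=D^2\times D^2$ with $V=\partial D^2\times D^2$. If $H_1(L)=\mathbb Z$, the meridians agree, and $L$ bounds $C=V\times I$ with $V=V\times\{0\}$. In either case put
$$\Sigma_i=Z_i\cup_L C=(N_i\cup_V C)\cup M_i.$$
In the first case $C$ is a 2-handle attached to $N_i$ along $\gamma$, which gives (a). In the second it is a collar, which gives (b).

The maps $H_2(L)\to H_2(Z_i)\to H_2(\Sigma_i)$ are onto, by Mayer–Vietoris and general position respectively. Their composite factors through $H_2(C)=0$. So $H_2(\Sigma_i)=0$, and $H_1(\Sigma_i)$ is torsion-free by duality. In case (b) we have $H_1(Z_i)\cong H_1(X_i)$, and the last assertion follows from $(*)$. ∎

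## 4. Two facts about polyhedra

Versions of the next lemma appear in [4] and [7].

**Lemma 3.** *Let $Y$ be a simple polyhedron without true vertices whose boundary is one circle $\gamma$. If $\gamma$ generates $H_1(Y)$, then $\pi_1(Y)$ is cyclic of order a power of $2$.*

*Proof.* Cut $Y$ along two-sided circles in its regions into discs, Möbius bands, pairs of pants, and tripod bundles over the singular circles. We induct on the number of pieces.

The hypothesis says that $H_1(Y/\gamma)=0$. So each cutting circle $\gamma'$ separates, and the part $Y'$ beyond it has $H_1(Y'/\gamma')=0$. By induction, $\pi_1(Y')$ is a cyclic 2-group, generated by $\gamma'$. Let $B$ be the piece containing $\gamma$.

- If $\partial B=\gamma$, then $Y=B$ is a disc. Otherwise $\gamma$ would be twice or three times a generator of $H_1(Y)=\mathbb Z$.
- If $B$ is a pair of pants, then $\pi_1(Y)$ is a free product of two cyclic 2-groups. Its abelianization is cyclic, so one factor is trivial.
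- Otherwise $B$ is a tripod bundle with at least two boundary circles, each winding once or twice. Then $\pi_1(Y)$ is a quotient of $\pi_1(B)=\mathbb Z$ in which some power of $2$ vanishes. ∎

Suppose that $X$ is closed and simply connected. Then every two-sided circle in a region separates $X$, and it generates $H_1$ of each side by Mayer–Vietoris. So Lemma 3 applies to any side without true vertices.

In a closed simple polyhedron with one true vertex, the singular component through the vertex is a figure eight, with loops $x,y$. Let $Q$ be its regular neighbourhood. The boundary circles $\gamma_0,\dots,\gamma_r$ of $Q$ read cyclic words in $x,y$. The eleven possible $Q$ are listed in [2], but what we need is quickly derived.

**Lemma 4.** *Suppose that $H_1(Q)/\langle\gamma_1,\dots,\gamma_r\rangle$ is infinite cyclic, generated by $\gamma_0$. Then, with suitable names and orientations, $(\gamma_0;\gamma_1,\dots,\gamma_r)$ is one of*
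$$\text{(A) }(y;\,w_\pm),\qquad\text{(B) }(w_\pm;\,y),\qquad\text{(C) }(y;\,x,\ xyx^{\pm1}y^{-1}).$$

*Proof.* The link of the vertex is the complete graph on the four half-edges. So the words together make each of the six possible turns exactly once.

The turn between the two ends of $x$ appears as a one-letter word or as a square $x^{\pm2}$, and likewise for $y$. Delete these two turns, by dropping the word or shortening the square. What remains alternates between the letters, has total length four, and repeats no turn. Up to symmetry it is the pair $\{xy,xy^{-1}\}$ or a single word $xyx^{\pm1}y^{-1}$.

By hypothesis the original words generate $H_1(Q)=\mathbb Z^2$, and those other than $\gamma_0$ span a subgroup of rank one.

If the pair remains, the original words are pairwise independent in $\mathbb Z^2$, so there are only two. Their classes are $(a,b)$ and $(c,-d)$ with $a,b,c,d\ge1$. These do not generate $\mathbb Z^2$, since $ad+bc\geq2$.

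So a single word remains, and at least one one-letter word was dropped. If exactly one was, call it $y$. The other word can be written $x^2yx^{\epsilon}y^{\pm1}$ with $\epsilon=\pm1$, and generation forces $\epsilon=-1$. This gives (A) or (B). If two were dropped, the third word has class $0$ or $2x$. Then $\gamma_0=y$, after exchanging the letters if necessary in the commutator case. This gives (C). ∎

## 5. Shadows with at most one true vertex

Let $K$ be a 2-sphere in a homotopy sphere $\Sigma$, contained in a shadow $X$ with at most one true vertex. We write $G(K)=\pi_1(\Sigma\setminus K)$.

### 5.1. We may assume that $X$ is closed

As in Matveev's theory of spines [5], collapse $X$ as far as possible. This changes neither $N$ nor $K$. Every link is now a subgraph of the complete graph on four vertices with no free ends. Apart from isolated points, it is therefore empty, a circle, a theta graph, or the whole graph.

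So the result consists of disjoint closed simple polyhedra joined by a graph, with no new true vertices. Since it is simply connected, $N$ is the boundary connected sum of their regular neighbourhoods. By (F2), they are shadows of connected summands of $\Sigma$. Keep the one containing $K$.

The sphere $K$ is a union of closures of regions. Its intersection with the singular set is a graph with at most one point of valence other than two. That valence must be even, hence four. So each singular component lies in $K$ or is disjoint from it.

### 5.2. No true vertex lies off $K$

Here $X$ meets the boundary of a tubular neighbourhood $K\times D^2$ in a link $\Gamma\subset K\times S^1$. The projection of $\Gamma$ to $K$ is an embedding, except for one crossing at the true vertex if there is one.

Each component of $\Gamma$ separates $X$. It is null-homotopic on the side containing $K$, and has finite order on the other side by Lemma 3. So case (a) of Lemma 2 holds, and we may replace the other side by a disc. After doing this for every component,
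$$N=(K\times D^2)\cup(\text{2-handles attached along }\Gamma).$$
Thus $G(K)$ is a quotient of $\pi_1(K\times S^1)$, and so $G(K)\cong\mathbb Z$. Each component of $\Gamma$ bounds a disc missing $K$, so its projection to $S^1$ has degree zero.

Suppose that there is no true vertex. Then $\Gamma$ is the graph of a null-homotopic map from disjoint circles in $K$ to $S^1$. It can therefore be isotoped off some level $K\times\{z\}$. This level then lies in $\partial M$, and bounds a ball by (F2). Hence:

*A 2-sphere in a vertex-free shadow of a homotopy sphere bounds a 3-ball.*

### 5.3. The true vertex lies off $K$

Write $X=Q\cup Y_0\cup\dots\cup Y_r$, where $Y_i$ is the part beyond $\gamma_i$, and $K\subset Y_0$. Apply Lemma 2 to $\gamma_0,\dots,\gamma_r$ in turn. Call $\gamma_i$ *capped* in case (a) and *open* in case (b). We obtain closed manifolds $\Sigma_0,\dots,\Sigma_r$ and $\Sigma_*$, all with $H_2=0$ and torsion-free $H_1$:

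- $\Sigma_i$ has shadow $Y_i$ or $Y_i\cup D^2$;
- $\Sigma_*$ has shadow $Q_*$, the union of $Q$ and discs on the capped circles.

By Lemma 3, $\pi_1(\Sigma_i)$ is finite cyclic, hence trivial. So each $\Sigma_i$ is a homotopy sphere. By §5.1 and §5.2, $K$ is unknotted in $\Sigma_0$. If $\gamma_0$ is capped, then $K$ is unknotted in $\Sigma$. Assume from now on that $\gamma_0$ is open.

By (F1) and (S2), after discarding summands, $(\Sigma,K)$ has the following description.

> Form the circle sum of $\Sigma_*$ and $(S^4,U)$ along $\gamma_0$ and some $\mu^m$. Then do surgery on the other open circles.

Forget $K$ for a moment. Then surgery on all the open circles, say $k$ of them, turns $\Sigma_*$ into a homotopy sphere. So they generate $H_1(\Sigma_*)$, and
$$2=\chi(\Sigma_*)+2k=2-2b_1(\Sigma_*)+2k.$$
Hence *the open circles form a basis of $H_1(\Sigma_*)=H_1(Q_*)$*. In particular Lemma 4 applies, and there are three cases.

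**Case (A): $\gamma_0=y$ and $\gamma_1=w_\pm$.** Suppose that $\gamma_1$ is capped. Then $\chi(Q_*)=\chi(\Sigma_*)=0$, so the complementary 1-handlebody is $S^1\times B^3$. By (F3), $\pi_1(\Sigma_*)$ is cyclic. But this group is $\langle x,y\mid w_\pm\rangle\cong G(K_{\pm1})$, a contradiction.

So $\gamma_1$ is open. Then $Q_*=Q$ collapses to the figure eight, and $\Sigma_*=P$. By Lemma 1, $K\cong K_{\pm|m|}$.

**Case (B): $\gamma_0=w_\pm$ and $\gamma_1=y$.** If $\gamma_1$ is capped, its 2-handle cancels a 1-handle, and $\Sigma_*=S^1\times S^3$. If it is open, then $\Sigma_*=P$, and surgery on $y$ gives $S^1\times S^3$. In both cases $\gamma_0$ becomes a generator. By (S1), $K$ is unknotted.

**Case (C): $\gamma_0=y$, $\gamma_1=x$ and $\gamma_2=xyx^{\pm1}y^{-1}$.** The class of $\gamma_2$ is divisible by two. It cannot belong to a basis, so $\gamma_2$ is capped.

If $\gamma_1$ were open, then $x,y$ would be a basis of $H_1(\Sigma_*)$. So $\gamma_2$ would be the commutator, and $\pi_1(\Sigma_*)=\mathbb Z^2$. This is impossible, since $H_2(\Sigma_*)=0$ would surject onto $H_2(\mathbb Z^2)=\mathbb Z$.

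So $\gamma_1$ is capped, and $\pi_1(\Sigma_*)\cong\mathbb Z$ is generated by $\gamma_0$. By van Kampen's theorem, $G(K)\cong\mathbb Z$.

We have shown that a 2-knot with $\mathrm{sc}(K)=0$ is unknotted, and that one with $\mathrm{sc}(K)=1$ and $G(K)\not\cong\mathbb Z$ is some $K_n$ with $n\ne0$.

## 6. The converse

The unknot is a shadow of itself. It remains to find a one-vertex shadow of $K_{\pm m}$ for $m\ge1$. We reverse the splitting.

Write $S^4=(S^2\times D^2)\cup(B^3\times S^1)$, with $S^2=\mathbb C\cup\{\infty\}$ and $U=S^2\times\{0\}$. The first part collapses onto the vertex-free simple polyhedron
$$A_m=U\cup\{(z,sz^m):|z|=1,\ 0\le s\le1\},$$
whose boundary represents $\mu^m$. Take two copies $N'\cup M'$ and $N''\cup M''$ of this decomposition, containing $A_m$ and $A_1$ respectively.

The words $y,w_\pm$ make each turn once, so they define a simple polyhedron $Q$ with one true vertex. Embed it properly as a spine of $N_Q=\natural_2(S^1\times B^3)$, by placing the vertex in the 0-handle and running a tripod through each 1-handle. The double $N_Q\cup M_Q$ of $N_Q$ is $P$.

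Glue $N',N_Q,N''$ along solid tori in their boundaries, matching $\partial A_m$ with $y$ and $\partial A_1$ with $w_\pm$. The result $N$ is a thickening of $A_m\cup Q\cup A_1$, which has one true vertex. Glue $M',M_Q,M''$ along the same solid tori to obtain $M$.

Slitting a 4-manifold along a solid torus amounts to deleting a tubular neighbourhood of its core. So $N\cup M$ is the circle sum of $P$ with $(S^4,U)$ along $y$, and with $S^4$ along $w_\pm$. By (S2) and Lemma 1 it is $S^4$, and $U\subset A_m$ becomes $K_{\pm m}$.

Finally, $M$ is a 1-handlebody. The circle $\partial A_1$ is isotopic to $\{pt\}\times S^1$, so $M''$ is just a collar on its gluing solid torus. The circle $y$ runs once over one 1-handle of $M_Q$ and misses the other, so $M_Q$ is a collar on the solid torus around $y$, plus one 1-handle. Thus $M$ is $M'$ plus one 1-handle.

Hence $\mathrm{sc}(K_n)\le1$. Equality holds for $n\ne0$, since $K_n$ is then knotted. This completes the proof of Naoe's theorem. ∎

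## 7. Removing the hypothesis on the group

Two cases of Section 5 ended with $G(K)\cong\mathbb Z$. We show that $K$ is unknotted in both.

Let $E$ be a compact oriented 4-manifold with $H_2(E)=0$, and let $\widetilde E$ be an infinite cyclic cover with deck transformation $t$. Then *all intersection numbers of closed oriented surfaces in $\widetilde E$ vanish*. Indeed, Milnor's exact sequence [6]
$$H_2(\widetilde E)\xrightarrow{\,t-1\,}H_2(\widetilde E)\to H_2(E)$$
shows that $t-1$ is onto. So for any classes $a,b$, the Laurent polynomial $\sum_j(a\cdot t^jb)\,t^j$ is divisible by every power of $t-1$, and is therefore zero.

**The vertex lies on $K$ (§5.2).** Two closed curves on a sphere cross an even number of times, so the crossing of $\Gamma$ belongs to a single component. Lift that component to a circle $c\subset K\times\mathbb R$, where $S^1=\mathbb R/\mathbb Z$. Let $d>0$ be the difference in height of the two points over the crossing. Then $d\notin\mathbb Z$.

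As $s>0$ increases, the translate $c+s$ passes through $c$ exactly once, at $s=d$. So if $d>1$, then $c$ and $c+1$ have linking number $\pm1$. But they bound disjoint discs in the infinite cyclic cover of the knot exterior, namely lifts of the core of a 2-handle. Capping these discs with Seifert surfaces in a collar of $K\times\mathbb R$ gives closed surfaces with intersection number $\pm1$. This is impossible, since the exterior has $H_2=0$.

So $d<1$. Changing only heights, and fixing the two points over the crossing, we can isotope $\Gamma$ into $K\times J$ for an arc $J\subset S^1$ of length $d$. Then $\Gamma$ misses a level $K\times\{z\}$, and $K$ is unknotted as in §5.2.

**Case (C).** Collapsing $Q_*$ from $\gamma_0$ leaves $F\cup D$. Here $F$ is a torus or Klein bottle, and $D$ is a disc attached along the two-sided non-separating curve $x$. Let $e$ be the normal Euler number of $D$, relative to the direction normal to $\partial D$ in $F$.

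In the infinite cyclic cover of $\Sigma_*$, the polyhedron $F\cup D$ lifts to $S^1\times\mathbb R$ with a disc $D_j$ attached along each $S^1\times\{j\}$. The spheres
$$S_j=D_j\cup(S^1\times[j,j+1])\cup D_{j+1}$$
satisfy $S_0\cap S_1=D_1$ and $S_0\cdot S_1=\pm e$. Hence $e=0$, and $D$ thickens to $D\times I$ meeting $F$ in $\partial D\times I$.

The polyhedron $F\cup(D\times I)$ collapses onto $F\cup D$. It also collapses onto the sphere obtained by compressing $F$, together with an arc. This sphere has trivial normal bundle, since $H_2(\Sigma_*)=0$. So the regular neighbourhood of $Q_*$ is $(S^2\times D^2)\natural(S^1\times B^3)$, and $\Sigma_*\cong S^1\times S^3$ by (F2). Since $\gamma_0$ is a generator, $K$ is unknotted by (S1).

This completes the proof of the Theorem. ∎
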